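# A short proof that the MLE exists in the hypergraph β-model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vojnović and Wang proved that $O_k(\epsilon^{-1}n\log n)$ experiments suffice for a unique maximum likelihood estimator (MLE) to exist in the $k$-uniform β-model, for complete and for random designs. We give a one-page proof of a stronger statement. In any logistic regression, the probability that there is no unique MLE is at most twice the expected nullity of a randomly thinned design matrix. For $k$-sets, symmetry makes this nullity decay geometrically. Two supplements determine the sharp constant and reprove the rank theorem for growing $k$.

## 1. Statement and background

Let $1\le k<n$. Experiment $j$ tests a $k$-set $S_j\subset[n]$, with incidence vector $x_j=\mathbf 1_{S_j}$. Given the sets, the outcomes $s_j\in\{\pm1\}$ are independent. Success ($s_j=1$) has probability $p_{S_j}$, where
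$$p_S=\frac1{1+e^{-\mathbf 1_S\cdot\beta}}$$
and $\beta\in\mathbb R^n$ is unknown. Throughout, $0<\epsilon\le p_S\le1-\epsilon$ for every $k$-set $S$. We consider two designs.

* **Complete:** every $k$-set is tested at least $r$ times. Put $m=r\binom nk$.
* **Random:** $S_1,\dots,S_m$ are independent uniform $k$-sets.

Let $F$ be the event that the likelihood has no unique maximizer in $\mathbb R^n$.

### Previous results

For bounded parameters and complete designs, existence was proved by Chatterjee, Diaconis and Sly [3] for graphs and by Nandy and Bhattacharya [10] for hypergraphs. Rinaldo, Petrović and Fienberg [12] gave finite-sample conditions for graphs that are quadratic in $1/\epsilon$.

The best known result, and the first that is linear in $1/\epsilon$, is the main theorem of Vojnović and Wang [13, Theorems 3.8 and 5.4, Corollary 3.9]. Since $k\binom nk=n\binom{n-1}{k-1}$, it can be stated as follows.

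> Let $k\ge2$, $n\ge2k$ and $a>0$. For both designs, $\mathbb P(F)\le n^{-a}$ if
> $$\epsilon m\ge R_{n,k}\,n\big((1+a)\log n+3\big),\qquad R_{n,k}=\binom{n-1}{k-1}\Big/\binom{\lfloor n/2\rfloor-1}{k-1}.$$
> If $k=2$ and $n\ge40$, the factor $R_{n,k}$ can be omitted.

Here $R_{n,k}\ge2^{k-1}$. Their proof is the only one I know of. It takes a union bound over the $3^n-1$ sign patterns of a separating vector. It bounds the number of outcomes forced by each pattern using double counting and a convexity inequality for binomial coefficients, and then sums over support sizes. The constant for graphs needs a second count and a calculus argument.

### What is new

**Theorem 1.** *For all $1\le k<n$ and both designs,*
$$\mathbb P(F)\le 2n\left(1-\frac\epsilon n\right)^m .$$
*In particular, $\mathbb P(F)\le n^{-a}$ if $\epsilon m\ge n\big((1+a)\log n+\log2\big)$.*

This contains every case of the theorem above. It removes the exponential factor $R_{n,k}$ and the assumptions $n\ge2k$ and $n\ge40$. The proof has no enumeration of sign patterns or hyperedges and no estimates of binomial coefficients. One argument covers graphs and hypergraphs under both designs.

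**Section 2 is the entire proof.** Sections 3 and 4 are supplements that answer two questions from the conclusion of [13]. The estimation-error bounds of [13] and its exact asymptotics for rank deficiency at fixed $k$ are not treated here.

## 2. Proof of Theorem 1

Consider the cone of separating vectors
$$C=\{\alpha\in\mathbb R^n:\ s_j\,x_j\cdot\alpha\ge0\text{ for all }j\}.$$
If $C=\{0\}$, a unique MLE exists. This is the classical criterion of Albert and Anderson [2], and is also the starting point of [13]. Indeed, compactness of the unit sphere then gives $c>0$ such that the negative log-likelihood satisfies
$$\sum_j\log(1+e^{-s_jx_j\cdot\alpha})\ \ge\ \max_j(-s_jx_j\cdot\alpha)\ \ge\ c\|\alpha\|,$$
so it attains its minimum. It is strictly convex because $C=\{0\}$ forces the $x_j$ to span $\mathbb R^n$.

The first lemma replaces the inequalities defining $C$ by equations.

**Lemma 1.** *Fix any $x_1,\dots,x_m\in\mathbb R^n$. Let the signs $s_j$ be independent, each taking either value with probability at least $\epsilon$. Let $J$ contain each index independently with probability $\epsilon$, and put $K=\{x_j:j\in J\}^\perp$. Then*
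$$\mathbb P(C\ne\{0\})\le2\,\mathbb E\dim K .$$

*Proof.* We claim that for every convex set $A$,
$$\mathbb P(C\text{ meets }A)\le\mathbb P(K\text{ meets }A).\tag{1}$$
Take $J$ independent of the signs. Write $C=\bigcap H_j$ and $K=\bigcap L_j$, where $H_j=\{\alpha:s_jx_j\cdot\alpha\ge0\}$, and $L_j$ is $x_j^\perp$ if $j\in J$ and $\mathbb R^n$ otherwise. Replace $H_j$ by $L_j$, one index at a time. At step $j$, condition on the other $m-1$ sets, and let $B$ be their intersection with $A$. The set $B$ is convex, and we may assume it is nonempty.

* If $B$ meets $x_j^\perp$, then $B$ meets $L_j$ with probability $1$.
* Otherwise $x_j\cdot\alpha$ has a constant nonzero sign on $B$. Then $B$ meets $H_j$ with probability at most $1-\epsilon$, and meets $L_j$ with probability exactly $1-\epsilon$.

So no replacement lowers the probability of meeting $A$, which proves (1).

Now put $A_v=\{\alpha:\alpha_1=\dots=\alpha_{v-1}=0,\ \alpha_v>0\}$. The $2n$ convex sets $\pm A_v$ partition $\mathbb R^n\setminus\{0\}$. A subspace $K$ meets exactly $2\dim K$ of them, namely those for which $v$ is a pivot position of an echelon basis of $K$. Sum (1) over these $2n$ sets. ∎

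**Lemma 2.** *If $W\subseteq\mathbb R^n$ is a subspace of dimension $d$ and $S$ is a uniform $k$-set, then $\mathbb P(\mathbf 1_S\notin W^\perp)\ge d/n$.*

*Proof.* The vectors $\mathbf 1_S$ span $\mathbb R^n$, since their differences include every $e_u-e_v$ and their coordinate sums are nonzero. Choose a basis among them and permute the coordinates uniformly at random. The result is still a basis, so at least $d$ of its $n$ members lie outside $W^\perp$. Each member is distributed as $\mathbf 1_S$. Take expectations. ∎

*Proof of Theorem 1.* In the complete design, keep exactly $r$ experiments on each $k$-set. This can only enlarge $C$. In both designs there are now $m$ experiments. Choose $J$ as in Lemma 1, independently of the design.

Condition on $|J|=t$ and reveal the sets $S_j$, $j\in J$, in random order. Let $W_i$ be the subspace orthogonal to the first $i$ incidence vectors, and let $d_i=\dim W_i$, so that $d_0=n$.

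Given the past, the next set lowers the dimension by one with probability at least $d_i/n$. For the random design this is Lemma 2. For the complete design we are drawing experiments without replacement. This only raises the probability, because all vectors already removed lie in $W_i^\perp$.

Hence $\mathbb E\,d_{i+1}\le(1-1/n)\,\mathbb E\,d_i$, and so $\mathbb E\,d_t\le n(1-1/n)^t$. Since $|J|\sim\mathrm{Bin}(m,\epsilon)$, Lemma 1, applied conditionally on the design, gives
$$\mathbb P(F)\le2\,\mathbb E\dim K\le2n\,\mathbb E\left(1-\frac1n\right)^{|J|}=2n\left(1-\frac\epsilon n\right)^m.\qquad∎$$

**Credit.** The one-at-a-time replacement is McDiarmid's device for comparing random orientations with percolation [9]. For fair signs, (1) is closely related to Lawrence's lopsided sets [8] and to the sandwich theorem of VC theory; see [7]. Coupon collecting for the rank is familiar from Karger's work on sampling in matroids [6]. I have not seen the nullity bound of Lemma 1, or its use for MLE existence, elsewhere.

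## 3. Supplement: the sharp constant

On the basis of simulations, [13, Section 6] suggests that the threshold for random designs with all $p_S=\epsilon$ is $\epsilon m=(n/k)\log n$. Sharpening Lemma 2 proves this. From now on, put
$$p=k/n,\qquad\lambda=p(1-p).$$

**Theorem 2.** *For all $1\le k<n$ and both designs, $\mathbb P(F)\le2n\,e^{k-\epsilon\lambda m}$. In particular, $\mathbb P(F)\to0$ if $k=o(\log n)$ and $\epsilon m\ge c(n/k)\log n$ for a fixed $c>1$.*

**Lemma 3.** *In Lemma 2,*
$$\mathbb P(\mathbf 1_S\notin W^\perp)\ge\frac{\lambda d}{1+\lambda(d-1)}.$$

*Proof.* We adapt an argument of Odlyzko [11]. The claim is trivial if $d=0$ or if $W$ contains the all-ones vector $\mathbf 1$. Otherwise $W'=W+\mathbb R\mathbf 1$ has dimension $d+1$, so it projects onto $\mathbb R^D$ for some set $D$ of $d+1$ coordinates.

Suppose two $k$-sets agree outside $D$ and both have incidence vectors in $W^\perp$. The difference of these vectors is supported on $D$ and orthogonal to $W'$, so it is zero. Thus, given $S\setminus D$, at most one choice of $S\cap D$ puts $\mathbf 1_S$ in $W^\perp$. If $0<|S\cap D|<d+1$, there are at least $d+1$ equally likely choices. Therefore
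$$\mathbb P(\mathbf 1_S\notin W^\perp)\ge\frac d{d+1}\Big(1-p^{d+1}-(1-p)^{d+1}\Big).$$
Both $p$ and $1-p$ are at most $1-\lambda$, and $p^2+(1-p)^2=1-2\lambda$. Hence
$$p^{d+1}+(1-p)^{d+1}\le(1-2\lambda)(1-\lambda)^{d-1}\le\frac{1-2\lambda}{1+\lambda(d-1)}.$$
Substituting gives the claim. ∎

*Proof of Theorem 2.* In the proof of Theorem 1, track $\varphi(d_i)$ in place of $d_i$, where $\varphi(d)=d(1-\lambda)^{1-d}\ge d$. For $d\ge1$,
$$\frac{\lambda d}{1+\lambda(d-1)}\big(\varphi(d)-\varphi(d-1)\big)=\lambda\varphi(d).$$
So Lemma 3 gives $\mathbb E\varphi(d_{i+1})\le(1-\lambda)\mathbb E\varphi(d_i)$. Also $(1-\lambda)^{-1}\le1+p$, so $\varphi(n)\le ne^k$. Thus
$$\mathbb E\,d_t\le ne^k(1-\lambda)^t.\tag{2}$$
Average over $t\sim\mathrm{Bin}(m,\epsilon)$ and apply Lemma 1. ∎

**The constant 1 is optimal.** This is the usual isolated-vertex argument. In the random design, mark each experiment independently with probability $\theta\in(0,1]$, and let $Z$ count the vertices in no marked experiment. Suppose $k=o(n/\log n)$ and $\theta m\le c(n/k)\log n$ for a fixed $c<1$. Then
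$$\mathbb EZ=n(1-\theta p)^m\ge n^{1-c/(1-p)}\to\infty .$$
Two given vertices are both counted with probability at most
$$(1-2\theta p+\theta p^2)^m=(1+o(1))(1-\theta p)^{2m},$$
because $\theta p^2m\to0$. By Chebyshev's inequality, $\mathbb P(Z>0)\to1$.

If all $p_S=\epsilon$, take $\theta=\epsilon$ and mark the successes. A vertex $v$ counted by $Z$ makes the likelihood nondecreasing in the direction $-e_v$. So $\mathbb P(F)\to1$.

## 4. Supplement: the rank theorem

Let $X$ be the $m\times n$ matrix of the random design, with rows $x_j$. For $2\le k=o(n/\log n)$, [13, Theorem 5.1] proves the bound below when $c>2$, and also when $k\ge(1+\xi)\log n$ and $m\ge n$. That proof combines a block construction with a quantitative version of the theorem of Ferber, Kwan and Sauermann [5]. Removing the factor 2 is left open there. The following statement contains both cases and removes that factor.

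**Theorem 3.** *Fix $c>1$. If $k=o(n)$ and $m\ge\max\{n,\ c(n/k)\log n\}$, then*
$$\mathbb P(\operatorname{rank}X<n)=O_c\left(\frac{(\log\log n)^{3/2}}{\sqrt{\log n}}\right).$$

The converse for $c<1$ in [13, Theorem 5.1] is the case $\theta=1$ of the argument just given.

We bound the expected size of the kernel over a finite field, as Ferber [4] and Aigner-Horev and Person [1] do for denser matrices. The random pairing in Step 3 is taken from [5].

*Proof.* Fix $\delta\in(0,1)$ with $(1-\delta)^2c>1$, and let $n$ be large. If $k\le\delta\log n$, then (2) bounds the probability by $n^{1+\delta-c(1-p)}$. This suffices, since $c>1+\delta$. So assume $k>\delta\log n$.

Put $Q=\sqrt k/(\log k)^{3/2}$. By Bertrand's postulate there are three primes in $(Q,8Q]$. Their product exceeds $k$, so one of them, $q$, does not divide $k$. For $\alpha\in\mathbb F_q^n$, put $f(\alpha)=\mathbb P(\alpha\cdot\mathbf 1_S=0)$.

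If $X$ has real rank less than $n$, then its $n\times n$ minors vanish, so it has at least $q-1$ nonzero kernel vectors over $\mathbb F_q$. By Markov's inequality, it suffices to prove
$$\sum_{\alpha\ne0}f(\alpha)^m=O(1).\tag{3}$$

**Step 1: a Fourier bound.** Let $\omega=e^{2\pi i/q}$ and
$$\rho=\rho(\alpha)=\max_{t\in\mathbb F_q\setminus\{0\}}\Big|\frac1n\sum_v\omega^{t\alpha_v}\Big|.$$
Fix $t\ne0$. The coefficient of $w^k$ in $G(w)=\prod_v(1-p+pw\,\omega^{t\alpha_v})$ is
$$\mathbb P(\mathrm{Bin}(n,p)=k)\cdot\mathbb E\,\omega^{t\alpha\cdot\mathbf 1_S}.$$
By Stirling's formula the first factor is of order $k^{-1/2}$, hence at least $1/k$.

For $|z|=1$ we have $|1-p+pz|^2=1-2\lambda(1-\operatorname{Re}z)$. So $|G|\le e^{-\lambda n(1-\rho)}$ on the unit circle, and the same bound holds for each coefficient of $G$. Fourier inversion now gives
$$f(\alpha)\le\frac1q+k\,e^{-(1-p)(1-\rho)k}.\tag{4}$$

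**Step 2: vectors with $1-\rho\ge6(\log k)/k$.** For these vectors, (4) gives $f\le1/q+k^{-2}\le(1+1/k)/q$.

If $k<\sqrt c\,\log n$, then $m\ge\sqrt c\,n$. Since $q\to\infty$, their contribution to (3) is at most $q^n(2/q)^{\sqrt c\,n}=o(1)$.

If $k\ge\sqrt c\,\log n$, use $f^m\le f^n$ and split them into two groups.

* If $\rho\le\delta$, then (4) and $(1-\delta)\sqrt c>1$ give $f\le(1+1/n)/q$. These vectors contribute at most $e$.
* At most $4qe^{-\delta^2n/4}q^n$ vectors have $\rho>\delta$. This is Hoeffding's inequality for a uniform $\alpha$, applied to the real and imaginary parts for each $t$. These vectors contribute at most $4qe^{-\delta^2n/4+n/k}=o(1)$.

**Step 3: the remaining vectors.** For each of these there are $t\ne0$ and $|w|=1$ with
$$\sum_v\big(1-\operatorname{Re}(w\,\omega^{t\alpha_v})\big)<\frac{6n\log k}k.$$
All but at most one $b\in\mathbb F_q$ satisfy $1-\operatorname{Re}(w\,\omega^{tb})\ge1-\cos(\pi/q)\ge2/q^2$. Hence, for some $b$, the set $U=\{v:\alpha_v\ne b\}$ has size
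$$s\le\frac{3q^2n\log k}k=O\Big(\frac n{\log^2k}\Big).$$
There are at most $\binom nsq^{s+1}$ such vectors for each $s$, and so $e^{o(n)}$ in total. If $s=0$ and $\alpha\ne0$, then $f=0$ because $q\nmid k$.

For $s\ge1$, generate $S$ by drawing $k$ disjoint random pairs in succession and choosing one vertex of each by a fair coin. Some pair meets $U$ with probability at least $1-e^{-2sp}$. The first such pair lies inside $U$ with conditional probability at most $s/(n-s-2k)\le\delta$. If it does not, then, given all pairs and the other coins, at most one value of its coin gives $\alpha\cdot\mathbf 1_S=0$. Therefore
$$f\le1-\tfrac12(1-\delta)(1-e^{-2sp}).$$

If $sp>\delta$, then $f^m\le e^{-\Omega(n)}$. These vectors contribute $o(1)$.

If $sp\le\delta$, then $f\le1-(1-\delta)^2sp$. Since $q^2\le k$, the vectors with a given $s$ contribute at most
$$\big(nk\,e^{-(1-\delta)^2mp}\big)^s .$$
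As $mp\ge\max\{k,c\log n\}$, we have $\log(nk)\le(1/c+o(1))mp$. The quantity in parentheses therefore tends to zero, and so does the sum over $s\ge1$. This proves (3). ∎
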